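\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\su}{\mathfrak{su}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}

\title{Linear and homogeneous associative submanifolds\\ of the squashed 7-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The squashed 7-sphere is a nearly parallel $G_2$-manifold with automorphism group $\Sp(2)\Sp(1)$. Kawai studied its associative submanifolds that are cut out by 4-planes or are homogeneous.

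We give a short proof of his classification of the 4-planes. The method also classifies the homogeneous examples, and shows that eight orbits must be added to his list of five. Finally, we give a short proof of his description of the deformations of those five.
\end{abstract}

\section{Introduction}

A $G_2$-structure $\tilde\varphi$ on a 7-manifold is nearly parallel if $d\tilde\varphi=4*\tilde\varphi$. A 3-fold is associative if $\tilde\varphi$ restricts to its volume form for one of its orientations; its cone is then Cayley. Shrinking the Hopf fibres of $S^7\subset\HH^2$ produces a nearly parallel structure \cite{FKMS}, called the squashed $S^7$. Its automorphism group $\Sp(2)\Sp(1)$ acts on column vectors by $(B,q)x=Bx\bar q$. Sets related by this action are called congruent.

Lotay \cite{Lotay} classified the homogeneous associative submanifolds of the round $S^7$, and Kawai \cite{Kawai} took up the squashed case. He states three theorems, numbered 1.1, 1.3 and 1.6 in the arXiv text. We give short proofs of the first and the third. \emph{The second is false as stated}, and we prove a corrected version.

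The first theorem concerns 4-planes.

\begin{thm}\label{planes}
For a real 4-plane $V\subset\HH^2$, the sphere $V\cap S^7$ is associative in the squashed $S^7$ if and only if $V$ is congruent to
\[
V_1=\HH\times\{0\}\qquad\text{or}\qquad V_2=\C^2 .
\]
These planes form two distinct orbits. The stabilizer of $V_1$ is $(\Sp(1)\times\Sp(1))\Sp(1)$, and that of $V_2$ is generated by ${\rm U}(2){\rm U}(1)$ and $(jI,j)$.
\end{thm}

\begin{rem}
In \cite{Kawai}, a basis of $V$ is normalized and the resulting polynomial systems are solved case by case. We show instead that one component of the associative equation forces $V\cap S^7$ to be homogeneous. It then remains to differentiate $\cos^2 2t$. The stabilizer of $V_2$ given in \cite{Kawai} is the identity component of the one above.
\end{rem}

We need some notation for the second theorem. Put $(e_1,e_2,e_3)=(i,j,k)$ and $n(t)=(\cos t,\sin t)$. Let $T^3$ be the maximal torus acting by $(a,b)\mapsto(e^{it_1}a,e^{it_2}b)e^{it}$. For $\varepsilon=0,1$, let $G_\varepsilon$ be the group generated by the vector fields $x\mapsto e_lD_lx-\varepsilon xe_l$, where
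\begin{equation}\label{irr}
D_1=\begin{pmatrix}-3&0\\0&1\end{pmatrix},\quad
D_2=\begin{pmatrix}0&-\sqrt3\\-\sqrt3&-2\end{pmatrix},\quad
D_3=\begin{pmatrix}0&\sqrt3\\\sqrt3&-2\end{pmatrix}.
\end{equation}
The group $G_0$ is the irreducible $\SU(2)\subset\Sp(2)$.

\begin{thm}\label{homog}
A connected 3-dimensional orbit of a closed subgroup of $\Sp(2)\Sp(1)$ is associative if and only if it is congruent to one of the following.
\begin{enumerate}
\item $L_1=V_1\cap S^7$ and $L_2=V_2\cap S^7$.
\item $A_1=T^3\cdot\frac12(i+j,i+k)$, $A_2=G_0\cdot(1,0)$ and $A_3=G_0\cdot(0,1)$.
\item $B_1=\{(a,\sqrt{3/8}\,);\ |a|^2=5/8\}$.
\item $B_2=\{(\sqrt r\,qi\bar q,\sqrt{1-r}\,\bar q);\ q\in\Sp(1)\}$, where $r=(3+\sqrt{41})/16$.
\item $B_3=\{(u,v)/\sqrt2;\ u,v\in\im\HH\text{ orthonormal}\}$.
\item $B_4=G_1\cdot(1,0)$, and $B_5^\pm=G_1\cdot n(t)i$ with $\cos2t=(-1\pm\sqrt{17})/8$.
\item $B_6^\pm=\{n(s)u\cos t+n(s+\frac\pi2)\sin t;\ s\in\R,\ u\in\im\HH,\ |u|=1\}$, where $t=\frac\pi5\pm\frac\pi{10}$.
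\end{enumerate}
\end{thm}

\begin{rem}
Kawai's list consists of items 1 and 2. Remark \ref{counter} checks directly that $B_1$ is a counterexample to it. There are two reasons for the omissions. Subalgebras $\su(2)$ projecting nontrivially to both $\mathfrak{sp}(2)$ and $\mathfrak{sp}(1)$ are overlooked in \cite[\S6.1]{Kawai}. Also, the factor $15+16x_1^2$ in \cite[\S6.5.3]{Kawai} should be a multiple of $5-8x_1^2$.

Not all the added orbits are new. The sphere $B_1$ is the totally geodesic 3-sphere of curvature $4-4\tau$ of Olmos and Rodr\'iguez-V\'azquez \cite{OR}, with $\tau=1/5$. We were led to $B_3$ and $B_4$ by the Hopf-ruled associative submanifolds of Ball and Madnick \cite{BM}. See also Trinca \cite{Trinca} for $\SU(2)$-invariant Cayley submanifolds of the cone.
\end{rem}

The third theorem concerns deformations. Let $p:S^7\to\C P^3$ be the quotient by right multiplication by $e^{it}$. The Hopf lift of a curve is its preimage under $p$.

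\begin{thm}\label{deform}
The spaces of infinitesimal associative deformations of $L_1$, $L_2$, $A_1$, $A_2$, $A_3$ have dimensions $4,8,10,16,16$, and all these deformations are integrable. Those of $L_1$, $L_2$ and $A_1$ come from $\Sp(2)\Sp(1)$.

Up to the action of $\Sp(1)$, the associative submanifolds near $A_2$ are the Hopf lifts of the horizontal holomorphic curves $g\cdot p(A_2)$ with $g\in\Sp(2,\C)$ near the identity. Those near $A_3$ are the Hopf lifts of the null-torsion curves dual to these.
\end{thm}

Section 2 describes associative orbits as the critical points of an explicit function. Sections 3, 4 and 5 prove the three theorems in turn. No result of \cite{Kawai} is assumed.

\section{Preliminaries}

\subsection{The squashed $S^7$}

Write $u^*v=\bar u_1v_1+\bar u_2v_2$ for $u,v\in\HH^2$. Define forms on $S^7$ by
\[
\eta=\sum\eta_le_l=x^*dx,\qquad \sum\Omega_l(u,v)e_l=\im(u^*v),\qquad \omega_1=\Omega_1+\eta_2\wedge\eta_3,
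\]
with $\omega_2,\omega_3$ defined cyclically. Thus $\omega_l$ is the horizontal part of $\Omega_l$. Put
\[
\varphi=\frac15\eta_1\wedge\eta_2\wedge\eta_3+\sum\eta_l\wedge\omega_l,\qquad
\psi=\frac12\sum\omega_l^2+\frac35\sum_{\rm cyc}\eta_2\wedge\eta_3\wedge\omega_1 .
\]
The squashed structure \cite{FKMS} is $\tilde\varphi=\frac{27}{25}\varphi$. Its dual form is $\frac{27}{25}\psi$, its metric is $\frac95(|u|^2-\frac45|x^*u|^2)$, and $d\varphi=4\psi$. These conventions agree with those of \cite{Kawai} after conjugate transposition. Explicitly,
\begin{equation}\label{phi}
\varphi_x(u_1,u_2,u_3)=\frac{16}5\det(x^*u_1,x^*u_2,x^*u_3)+\sum_{\rm cyc}\langle x^*u_1,u_2^*u_3\rangle .
\end{equation}
By \cite{HL}, a 3-plane with basis $u_1,u_2,u_3$ is associative if and only if
\begin{equation}\label{HLeq}
\psi(\,\cdot\,,u_1,u_2,u_3)=0 .
\end{equation}

\subsection{Associative orbits}

For 3-tori, the next lemma is due to Russo and Swann \cite[Proposition 1.1]{RS}, and $f$ is, up to a constant factor, the multi-moment map of Madsen and Swann \cite{MS}. The idea also appears in the orbit computations of \cite{Kawai}.

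\begin{lem}\label{crit}
Let $G\subset\Sp(2)\times\Sp(1)$ be compact and connected, and suppose $\dim Gx=3$. Let $H$ be the identity component of the stabilizer of $x$, and let $E_1,E_2,E_3$ span a complement of $\mathfrak h$ in $\mathfrak g$. Then $Gx$ is associative if and only if $x$ is a critical point of
\[
f(y)=\varphi(E_1y,E_2y,E_3y)
\]
on the sphere of points fixed by $H$. In that case $f(x)\neq0$.
\end{lem}

\begin{proof}
Let $\nu$ be the invariant volume form on $G/H$ with $\nu(E_1,E_2,E_3)=1$. For $y$ fixed by $H$, the map $gH\mapsto gy$ pulls $\varphi$ back to $f(y)\nu$. Differentiate at $y=x$ in a direction $v$ and integrate over $G/H$. Cartan's formula and Stokes' theorem give
\[
df_x(v)=4\psi(v,E_1x,E_2x,E_3x).
\]
The covector on the right is $H$-invariant, so it vanishes if it vanishes on $H$-fixed vectors. Now apply (\ref{HLeq}). The last claim holds because $\varphi$ is nonzero on an associative plane.
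\end{proof}

The representation theory of $\SU(2)$ shows that there are four conjugacy classes of homomorphisms $\su(2)\to\mathfrak{sp}(2)$. They send $e_l$ to $\sigma_l=e_lD_l$, where
\begin{equation}\label{reps}
D_l=0,\qquad D_l=\diag(1,0),\qquad D_l=I,\qquad\text{or $D_l$ is as in (\ref{irr})}.
\end{equation}
In each case $D_1D_2+D_2D_1=2D_3$, so $[\sigma_1,\sigma_2]=2\sigma_3$, and cyclically. Up to conjugacy, every $\SU(2)$-action by automorphisms is therefore generated by
\[
E_lx=\sigma_lx-\varepsilon xe_l,\qquad\varepsilon\in\{0,1\}.
\]

\begin{lem}
Let $\mu$ be the $3\times3$ matrix with columns $\mu_l=x^*\sigma_lx\in\im\HH$, and let $\cof\mu$ be its cofactor matrix. Then
\begin{equation}\label{f}
f=\frac{16}5\det\mu-|\mu|^2+\varepsilon\Big(\frac65\tr(\mu-\cof\mu)-\frac15\Big).
\end{equation}
\end{lem}

\begin{proof}
We have $x^*E_1x=\mu_1-\varepsilon e_1$ and
\[
\im\big((E_2x)^*E_3x\big)=-\mu_1+\varepsilon(\mu_2\times e_3+e_2\times\mu_3-e_1).
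\]
So the sum in (\ref{phi}) is $-|\mu|^2+\varepsilon(2\tr\cof\mu-2\tr\mu+3)$. The determinant is $\det\mu+\varepsilon(\tr\mu-\tr\cof\mu-1)$.
\end{proof}

\section{Classification of Cayley planes}

Theorem \ref{planes} follows from two lemmas. For $x\in S^7$ write $\HH x=\{qx;\ q\in\HH\}$.

\begin{lem}\label{P1}
If $V\cap S^7$ is associative, then $V$ is congruent to $V_2$ or to some $\HH x$.
\end{lem}

\begin{lem}\label{P2}
Every $\HH x$ is congruent to $\HH(\cos t,i\sin t)$ for some $t\in[0,\pi/4]$. This plane meets $S^7$ in an associative sphere if and only if $t=0$ or $t=\pi/4$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{P1}]
Inserting the vertical vectors $xe_l$ into (\ref{HLeq}) gives $\eta_l\wedge\omega_m=\eta_m\wedge\omega_l$ on $V\cap S^7$. Equivalently,
\begin{equation}\label{sym}
\eta_l\wedge\Omega_m=\eta_m\wedge\Omega_l .
\end{equation}
Identify $V$ isometrically with $\HH$, and split $\Omega_l|_V$ into self-dual and anti-self-dual parts:
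\[
\Omega_l(u,v)=\langle a_lu+ub_l,v\rangle,\qquad *\Omega_l(u,v)=\langle a_lu-ub_l,v\rangle,\qquad a_l,b_l\in\im\HH .
\]
Since $\eta_l=\Omega_l(x,\cdot)$, the form $\eta_l\wedge\Omega_m$ at a unit vector $x\in V$ is $\langle a_lx+xb_l,\,a_mx-xb_m\rangle$ times the round volume form. So (\ref{sym}) says that $\langle a_m,xb_l\bar x\rangle=\langle a_l,xb_m\bar x\rangle$ for all unit $x$. Rotations span the space of $3\times3$ matrices, hence
\begin{equation}\label{tensor}
a_m\otimes b_l=a_l\otimes b_m\qquad\text{for all }l,m .
\end{equation}

Suppose that neither all the $a_l$ nor all the $b_l$ vanish. The $\Sp(1)$-action rotates the triple $(\Omega_l)$, so we may assume $a_1\ne0$ and $b_1\ne0$. By (\ref{tensor}), each $\Omega_l|_V$ is a multiple of $\Omega_1|_V$. After another rotation, $\Omega_2=\Omega_3=0$ on $V$. Then $Vj=V^\perp=Vk$, so $Vi=V$. The form $u^*v$ is $\C$-valued on $V$, so a unitary $\C$-basis of $V$ is a matrix in $\Sp(2)$. This matrix carries $V_2$ to $V$.

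Otherwise we may assume that all $a_l=0$, after composing the identification with conjugation if necessary. Then left multiplication in $V\cong\HH$ is an action $\pi$ of $\Sp(1)$ that preserves $u^*v$ and is transitive on $V\cap S^7$. If $V$ is a quaternionic line, it is congruent to $V_1=\HH(1,0)$. If not, $V$ spans $\HH^2$ over $\HH$. The rule
\[
\sum v_s\lambda_s\longmapsto\sum(\pi(q)v_s)\lambda_s\qquad(v_s\in V,\ \lambda_s\in\HH)
\]
preserves norms. It is therefore well defined, and it extends $\pi$ to a homomorphism $\Sp(1)\to\Sp(2)$. The representation $\HH^2=V+Vi+Vj+Vk$ is a sum of copies of $V$, so it is the case $D_l=I$ of (\ref{reps}). Thus $V$ is congruent to some $\HH x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{P2}]
The sphere $\HH x\cap S^7$ is the orbit of $x$ for $D_l=I$, $\varepsilon=0$. View $x$ as a real $4\times2$ matrix. Left and right multiplication by unit quaternions, together with ${\rm O}(2)\subset\Sp(2)$, act on it as ${\rm SO}(4)\times{\rm O}(2)$. They permute these orbits and preserve $f$. The singular value decomposition brings $x$ to $(\cos t,i\sin t)$ with $t\in[0,\pi/4]$. There $\mu=\diag(1,\cos2t,\cos2t)$, and (\ref{f}) gives
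\[
f=\frac65\cos^22t-1 .
\]
The derivative is nonzero for $0<t<\pi/4$, and the endpoints are the maximum and minimum of $f$ on $S^7$. Lemma \ref{crit} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planes}]
The value $t=0$ gives $V_1$. The value $t=\pi/4$ gives $(1,i)\C+(j,-k)\C$, which is congruent to $V_2$ because $(1,i)^*(j,-k)=0$. With the two lemmas, this proves the classification.

The values of $u^*v$ fill $\HH$ on $V_1$ and $\C$ on $V_2$, so these planes are not congruent. The stabilizer of $V_1$ is clear. If $(B,q)$ preserves $V_2$, then $q\C\bar q=\C$, so $q\in{\rm U}(1)\cup{\rm U}(1)j$. If $q\in{\rm U}(1)$, then $B\in{\rm U}(2)$. Finally, $(jI,j)$ acts on $V_2$ as complex conjugation.
\end{proof}

\section{Classification of homogeneous associative submanifolds}

We now prove Theorem \ref{homog}. Let $A$ be a 3-dimensional orbit of a compact connected group, and let $\mathfrak g$ be the algebra of Killing fields it induces on $A$. The isotropy algebra $\mathfrak h$ embeds in $\mathfrak{so}(3)$ and contains no nonzero ideal of $\mathfrak g$. So $\mathfrak g$ is a compact Lie algebra of dimension $3$, $4$ or $6$ and of rank at most $3$.

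If $\mathfrak g$ is abelian, the centre of the group is transitive, and $A$ is an orbit of a maximal torus. Otherwise $\mathfrak g$ is $\su(2)$, $\su(2)\oplus\R$ or $\su(2)\oplus\su(2)$. In the last case $\mathfrak h\cong\mathfrak{so}(3)$ meets each summand trivially, so each summand is transitive. In the middle case $\su(2)$ is transitive unless it contains $\mathfrak h$.

It therefore suffices to treat orbits of $T^3$, orbits of $\SU(2)$, and orbits of $\SU(2)\times S^1$ on which $\SU(2)$ has 2-dimensional orbits. We apply Lemma \ref{crit} in each case, and write $x=(a,b)$ and $r=|a|^2$.

\subsection{$T^3$-orbits}

Use the generators $xi$, $(ia,0)$, $(0,ib)$. Then (\ref{phi}) gives
\[
f=\frac65\det(i,\bar aia,\bar bib)=\frac65r(1-r)\det(i,m_1,m_2),
\]
where the unit vectors $m_1=\bar aia/r$ and $m_2=\bar bib/(1-r)$ vary freely. The critical points with $f\ne0$ are those where $r=1/2$ and $i,m_1,m_2$ are orthonormal. They form two $T^3$-orbits, exchanged by swapping $a$ and $b$. This gives $A_1$.

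\subsection{$\SU(2)$-orbits: reducible representations}

If $D_l=0$ and $\varepsilon=1$, the orbits are Hopf fibres, congruent to $L_1$. If $D_l=I$ and $\varepsilon=0$, Section 3 gives $L_1$ and $L_2$. Three cases remain.

\medskip\noindent\underline{$D_l=\diag(1,0)$, $\varepsilon=0$.}
Here $\mu$ is $r$ times a rotation, so $f=\frac{16}5r^3-3r^2$. The critical points with $f\neq0$ have $r=1$ or $r=5/8$. They give $L_1$ and $B_1$.

\medskip\noindent\underline{$D_l=\diag(1,0)$, $\varepsilon=1$.}
The rotation has trace $\tau=4({\rm Re}\,a)^2/r-1$, and
\[
f=\frac{16}5r^3-3r^2+\frac65r(1-r)\tau-\frac15 .
\]
At $r=0$ the orbit is a Hopf fibre, and at $r=1$ we have $f=0$. For $0<r<1$, a point is critical exactly when $a$ is real ($\tau=3$) or imaginary ($\tau=-1$) and
\[
8r^2-5r+\tau(1-2r)=0 .
\]
For $\tau=3$ this gives $r=3/8$, and the orbit $\{a\}\times\{|b|^2=5/8\}$ is congruent to $B_1$. For $\tau=-1$ it gives $8r^2-3r-1=0$. Making $b$ positive by some $\diag(1,q)$, we obtain $B_2$.

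\medskip\noindent\underline{$D_l=I$, $\varepsilon=1$.}
The group acts by simultaneous conjugation and commutes with ${\rm O}(2)$. By the singular value decomposition of $(\im a,\im b)$, we may take $x=(a_0+a_1i,\ b_0+b_2j)$ with real coefficients. Then
\begin{equation}\label{conj}
E_1x=(0,2b_2k),\qquad E_2x=(-2a_1k,0),\qquad E_3x=(2a_1j,-2b_2i).
\end{equation}
The determinant in (\ref{phi}) is $-8a_1^2b_2^2$ and the sum is $16a_1^2b_2^2$. Hence $f=-\frac{48}5a_1^2b_2^2$. A critical point with $f\ne0$ must have $a_1^2=b_2^2=1/2$, and this is the minimum of $f$. We obtain $B_3$.

\subsection{$\SU(2)$-orbits: the irreducible representation}

The matrices (\ref{irr}) are $D_l=-I-2T_l$, where $T_l$ is the reflection in the line through $n((l-1)\pi/3)$. Put $\phi_l=2t-2\pi(l-1)/3$. At $x=n(t)\bar q$ we have
\[
\mu=R_q\diag(d_1,d_2,d_3),\qquad d_l=-1-2\cos\phi_l,
\]
where $R_q$ is the rotation $u\mapsto qu\bar q$. Elementary trigonometry gives
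\begin{equation}\label{trig}
\sum d_l^2=9,\qquad d_1d_2d_3=2-2\cos6t,\qquad d_1-d_2d_3=4\sin^2\phi_1-3,
\end{equation}
and the last identity holds cyclically.

The vector $n=n(t)$ is an eigenvector of some $D_l$ exactly when $\sin6t=0$. For other $t$, the vectors $ne_l$ and $e_lD_ln$ span $(\im\HH)^2$, so $\R^2$ is the normal space to the orbit of $G_0\times\Sp(1)$ at $n$. The point of any other orbit nearest to $n$ lies in this normal space. Hence the circle $\{n(t)\}$ meets every orbit of $G_0\times\Sp(1)$ in $S^7$.

Each permutation of the indices is induced on the $D_l$ by some $O\in{\rm O}(2)$, and on the lines $\R e_l$ by some $u\in\Sp(1)$. The element $(uO,u)$ normalizes $G_0$ and $G_1$. So we may permute the indices. In particular we may replace $t$ by $-t$, and also, using $-I$, by $t+\pi$.

\medskip\noindent\underline{$\varepsilon=0$.}
Here $f=\frac{32}5(1-\cos6t)-9$. Its critical points are its extrema, where $\sin6t=0$. We may assume that $n(t)$ is an eigenvector of $D_1$, which gives $A_2$ and $A_3$.

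\medskip\noindent\underline{$\varepsilon=1$.}
The map $(g,t,q)\mapsto g\cdot n(t)\bar q$, with $g\in G_1$, is onto $S^7$ and is a submersion where $\sin6t\ne0$. Write $q=q_0+\sum q_le_l$. The diagonal entries of $R_q$ are $2(q_0^2+q_l^2)-1$, so (\ref{f}) and (\ref{trig}) give
\[
F(t,q):=\frac5{16}f(n(t)\bar q)=3\sum_{l=1}^3q_l^2\sin^2\phi_l-2(1+\cos6t).
\]
Thus $F$ is critical exactly when $q$ is an eigenvector of the diagonal matrix with entries $0,\sin^2\phi_1,\sin^2\phi_2,\sin^2\phi_3$, and
\begin{equation}\label{dt}
\sum q_l^2\sin2\phi_l=-2\sin6t .
\end{equation}
The left side has modulus at most $1$, so $\cos6t\ne0$.

Suppose $\sin6t\neq0$. Then the four eigenvalues are distinct, and (\ref{dt}) excludes $q=\pm1$. So we may take $q=-i$. With $c=\cos2t$, equation (\ref{dt}) becomes $4c^2+c-1=0$. Both roots give critical points of $f$, and there $F=(1+c)(7c-1)\ne0$. We obtain $B_5^\pm$.

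Suppose $\sin6t=0$. We may assume $D_1n=wn$ with $w\in\{-3,1\}$. The eigenvalues are $0,0,\frac34,\frac34$, so $q\in\C$ or $q\in\C j$. The flow of $E_1$ sends $n\bar q$ to $ne^{iws}\bar qe^{-is}$.
\begin{itemize}
\item If $q\in\C j$, the flow moves $q$ to $j$. There (\ref{dt}) fails, so the point is not critical.
\item If $q\in\C$ and $w=1$, the flow fixes the point, so $f=0$.
\item If $q\in\C$ and $w=-3$, the flow moves the point to $(1,0)$. There $F$ attains its minimum $-4$, and we obtain $B_4$.
\end{itemize}

\subsection{$\SU(2)\times S^1$-orbits}

Now $\SU(2)$ has a 2-dimensional orbit through $x$, and its centralizer moves $x$. If $\varepsilon=0$ or $D_l=0$, all $\SU(2)$-orbits have dimension $0$ or $3$. So $\varepsilon=1$ and $D_l\neq0$. In the irreducible case the centralizer is finite. For $D_l=\diag(1,0)$ we must have $b=0$, and then the identity component of the centralizer fixes $x$. Hence $D_l=I$, and $S^1={\rm SO}(2)$ is generated by $Y(a,b)=(-b,a)$.

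We may assume that the stabilizer of $x$ is generated by $E_1$, whose fixed space is $\C^2$. Rotating by ${\rm SO}(2)$, we take $x=(a_0+a_1i,b_0)$ with $a_1\ne0$. At such points the slice $\im b=0$ is transverse to $Y$ in $\C^2\cap S^7$. Using (\ref{phi}), and (\ref{conj}) with $b_2=0$, we get
\[
f=\varphi(E_2x,E_3x,Yx)=\frac{16}5\cdot8a_1^3b_0|a|^2-16a_1^3b_0=\frac{16}5a_1^3b_0(3-8b_0^2).
\]
If $a_0\neq0$, then $a_1,b_0$ are coordinates on the slice and $\partial f/\partial a_1=3f/a_1$. So a critical point with $f\ne0$ has $a_0=0$. After changing signs, $(a_1,b_0)=(\cos t,\sin t)$ with $0<t<\pi/2$, and
\[
\frac{df}{dt}=\frac{48}5\cos t\cos5t .
\]
Thus $t=\pi/10$ or $3\pi/10$, which gives $B_6^\pm$. This completes the proof of Theorem \ref{homog}.\qed

\begin{rem}\label{counter}
At $x=(\sqrt{5/8},\sqrt{3/8})\in B_1$, the tangent vectors $(\sqrt{5/8}\,e_l,0)$ are orthogonal and have length $3/4$ in the squashed metric. By (\ref{phi}), $\tilde\varphi$ takes the value $-27/64$ on them. So $B_1$ is associative. It is not invariant under the central element $-1$, whereas Kawai's five examples are.

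More generally, each of those five is invariant under a circle in the factor $\Sp(1)$. Each of the eight added examples is an orbit of a group projecting onto that factor. Invariance under one circle would make it invariant under all of $\Sp(1)$, hence a Hopf fibre, which it is not. So none of the eight is congruent to one of the five.
\end{rem}

\section{Deformations of homogeneous associative submanifolds}

We prove Theorem \ref{deform} by bounding the dimension of the space of infinitesimal deformations and then exhibiting families that attain the bound. As in \cite{Kawai}, the bounds come from Fourier analysis. Here one first-order system serves for all the examples except $L_1$.

\subsection{The case $L_1$}

To first order, a deformation is $x=(q,sv(q)q)$ with $v:\Sp(1)\to\HH$. The horizontal part of $dx$ is $s(dv)q$, so the horizontal part of (\ref{HLeq}) linearizes to $\sum dv(qe_l)\,qe_l=0$. Multiply on the right by $\bar q$ and change the orthonormal basis of $\im\HH$. This gives
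\[
\mathcal Dv:=\sum(Y_lv)e_l=0,\qquad Y_l(q)=e_lq .
\]
Since $\mathcal D^2=-\sum Y_l^2+2\mathcal D$, the function $v$ is harmonic and hence constant. The dimension is at most $4$.

\subsection{The linearized equation for the other cases}

For a frame $(x,h)\in\Sp(2)$, write
\[
x^*dx=i\eta_1+\alpha j,\qquad h^*dx=\beta+j\gamma,\qquad h^*dh=i\zeta+j\rho,
\]
where $\zeta$ is real and $\alpha,\beta,\gamma,\rho$ are complex. The Maurer--Cartan equations give
\begin{equation}\label{MC}
\begin{aligned}
d\alpha&=-2i\eta_1\wedge\alpha+2\bar\beta\wedge\bar\gamma,\\
d\beta&=i(\eta_1-\zeta)\wedge\beta+\bar\gamma\wedge\bar\alpha+\bar\rho\wedge\gamma,\\
d\gamma&=i(\eta_1+\zeta)\wedge\gamma-\bar\beta\wedge\bar\alpha-\rho\wedge\beta .
\end{aligned}
\end{equation}
Put $\varpi=\frac i2(\frac15\alpha\wedge\bar\alpha+\beta\wedge\bar\beta+\gamma\wedge\bar\gamma)$. Then $\psi=\frac32\varpi^2-\frac35\eta_1\wedge\im(\alpha\wedge\beta\wedge\gamma)$. So (\ref{HLeq}) consists of $\im(\alpha\wedge\beta\wedge\gamma)=0$ and
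\begin{equation}\label{asso}
\varpi\wedge\bar\alpha=\eta_1\wedge\beta\wedge\gamma,\quad
5\varpi\wedge\bar\beta=\eta_1\wedge\gamma\wedge\alpha,\quad
5\varpi\wedge\bar\gamma=\eta_1\wedge\alpha\wedge\beta .
\end{equation}
In particular, a 3-fold on which $\alpha,\beta,\gamma$ are proportional is associative.

Each of $L_2,A_1,A_2,A_3$ has, on a finite cover, a frame field in which $\eta_1,\beta,\bar\beta$ is a coframe and
\[
\gamma=0,\qquad\alpha=c\beta,\qquad\zeta=m\eta_1,\qquad\rho=e\beta .
\]
Here $c,m$ are real constants and $e$ is a function. The frames are listed below. Let $\xi,\partial,\bar\partial$ be the dual vector fields.

A normal field has a unique representative $X$ with $\eta_1(X)=\beta(X)=0$. Put $U=\alpha(X)$ and $Z=\bar\gamma(X)$, and lift $X$ to $\Sp(2)$ so that $\zeta(X)=\rho(X)=0$. By Cartan's formula and (\ref{MC}), the variations of the forms are
\begin{gather*}
\dot\alpha=dU+2iU\eta_1-2Z\bar\beta,\qquad\dot\beta=(cZ-\bar e\bar Z)\bar\beta,\\
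\dot{\bar\gamma}=dZ+i(1+m)Z\eta_1+U\beta .
\end{gather*}
Linearize the third equation of (\ref{asso}), and the first minus $c/5$ times the second. With $\chi=\dot\alpha-c\dot\beta$, we get
\[
\tfrac i2(5+c^2)\,\beta\wedge\bar\beta\wedge\dot{\bar\gamma}=\eta_1\wedge\chi\wedge\beta,\qquad
\tfrac i2\,\beta\wedge\bar\beta\wedge\bar\chi=\eta_1\wedge\beta\wedge\dot\gamma .
\]
Let $T$ act as $2-i\xi$ on $U$ and $\partial Z$, and as $1+m-i\xi$ on $Z$ and $\bar\partial U$. Since $[\xi,\bar\partial]=i(1-m)\bar\partial$, we have $T\bar\partial U=\bar\partial TU$ and $T\partial Z=\partial TZ$. With $P(n)=2+c^2+\frac12(5+c^2)n$, the two equations become
\begin{equation}\label{lin}
\bar\partial U=P(T)Z-c\bar e\bar Z,\qquad\partial Z=(\tfrac12T-1)U .
\end{equation}

\subsection{The cases $L_2$, $A_2$ and $A_3$}

Translate the following frames by $\SU(2)$, acting with $\varepsilon=0$ and with $D_l=I$ for $L_2$. Write $g^{-1}dg=\sum s_le_l$ on $\SU(2)$. In each case $\eta_1=ws_1$, $\beta=-b(s_2+is_3)$ and $ce=0$.
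\[
\begin{array}{c|cc|cccc|c}
&x&h&w&b^2&c^2&m&4b^2P(n)(1-n/2)\\\hline
L_2&(j,k)/\sqrt2&(1,-i)/\sqrt2&-1&1&0&-1&(4+5n)(2-n)\\
A_2&(1,0)&(0,j)&-3&3&0&1/3&3(4+5n)(2-n)\\
A_3&(0,1)&(j,0)&1&3&4/3&3&(20+19n)(2-n)
\end{array}
\]
The spectrum of $T$ lies in $\frac13\Z$, where $P$ has no zero. So $U$ determines $Z$, and (\ref{lin}) gives
\[
-\partial\bar\partial U=P(T)(1-\tfrac12T)U .
\]
The function $U$ is defined on the submanifold itself, where $\xi$ has period $2\pi$. So only integer eigenvalues $n$ of $T$ occur in $U$.

Let $E_l$ now denote the left-invariant fields dual to $s_l$. Then $\xi=E_1/w$ and $\bar\partial=-(E_2+iE_3)/2b$. Consider the matrix coefficients with $-\sum E_l^2=r(r+2)$ and $E_1=i\kappa$, where $|\kappa|\le r$ and $\kappa\equiv r\bmod2$. They form a space of complex dimension $r+1$, on which
\[
-4b^2\partial\bar\partial=(r+1)^2-(\kappa-1)^2\ge0,\qquad\kappa=w(n-2).
\]
So the last column of the table must be nonnegative, and adding $(\kappa-1)^2$ to it must give $(r+1)^2$. The possible values of this sum are as follows.
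\[
\begin{array}{c|cccc}
n&-1&0&1&2\\\hline
L_2&&9&9&1\\
A_2&&49&31&1\\
A_3&19&49&43&1
\end{array}
\]
For $L_2$ with $n=1$ we have $r=2$ and $\kappa=1$, which violates the parity condition. Only $n=0$ and $n=2$ remain. The real dimension is thus at most $2(3+1)=8$ for $L_2$, and at most $2(7+1)=16$ for $A_2$ and $A_3$.

\subsection{The case $A_1$}

Take $x=(a,b)e^{it}$ and $h=(a,-b)je^{3it}$, where $a=e^{it_1}(i+j)/2$ and $b=e^{it_2}(i+k)/2$. Then
\[
\eta_1=dt,\qquad\beta=\tfrac12e^{-2it}(dt_1+i\,dt_2),\qquad c=1,\quad m=3,\quad e=e^{8it}.
\]
The operator $\Lambda=-\bar\partial\partial=-\partial_{t_1}^2-\partial_{t_2}^2$ has eigenvalues $\lambda=k_1^2+k_2^2$ with $k_1,k_2\in\Z$. The involution $Z^\dagger=\bar e\bar Z$ commutes with $\Lambda$ and anticommutes with $T$. Eliminating $U$ from (\ref{lin}) and applying $\dagger$, we find
\begin{align*}
\Lambda Z&=(1-\tfrac12T)\big(3(1+T)Z-Z^\dagger\big),\\
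\Lambda Z^\dagger&=(1+\tfrac12T)\big(3(1-T)Z^\dagger-Z\big).
\end{align*}
On the eigenspace $T=n\in\Z$, $\Lambda=\lambda$, this system has determinant
\[
(\lambda-3+\tfrac32n^2)^2-(1+2n^2).
\]
It vanishes only for $(n,\lambda)=(0,2)$, $(0,4)$, $(\pm2,0)$.

On $(2,0)$, the system gives $Z=-3Z^\dagger$, while the first equation of (\ref{lin}) gives $9Z=Z^\dagger$. So the components $(\pm2,0)$ of $Z$ vanish. On $(0,2)$ and $(0,4)$, the system reads $Z^\dagger=Z$ and $Z^\dagger=-Z$ respectively. Each of these eigenspaces has complex dimension $4$, and so contributes real dimension $4$. Finally, if $Z=0$, then (\ref{lin}) forces $U$ to be constant. The dimension is at most $4+4+2=10$.

\subsection{Integrability}

The linearized associative equation is elliptic \cite{McLean,Kdef}. By the implicit function theorem, the associative submanifolds near a compact one lie in a manifold whose tangent space is the space of infinitesimal deformations. So it suffices to give families of dimensions $4,8,10,16,16$ with injective differential.

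The group $\Sp(2)\Sp(1)$ has dimension $13$. By Theorem \ref{planes}, the stabilizers of $L_1$ and $L_2$ have dimensions $9$ and $5$. The stabilizer of $A_1$ has dimension $3$, since $A_1$ is a flat torus spanning $\HH^2$. This settles these three cases.

The group $\Sp(2,\C)$ preserves the horizontal distribution $\alpha=0$ of $\C P^3$. The curve $p(A_2)$ is a horizontal twisted cubic, whose stabilizer has Lie algebra $\mathfrak{sl}(2,\C)$. Its translates form a family of horizontal holomorphic curves of real dimension $20-6=14$. On their Hopf lifts, $\alpha=0$ and $\beta,\gamma$ are proportional, so the lifts are associative.

For $A_3$ we use Xu's duality \cite{Xu}, which is quickly recovered from (\ref{MC}). Consider a curve in $\C P^3$ with frames satisfying
\[
\gamma=0,\qquad\alpha\wedge\beta=0,\qquad\beta\neq0 .
\]
These conditions determine $h$ up to a phase, and (\ref{MC}) gives $\rho\wedge\beta=0$. Replacing $(x,h)$ by $(hj,xj)$ replaces $(\alpha,\beta,\gamma)$ by $(\rho,-\beta,\bar\gamma)$. So the dual curve $p(hj)$ satisfies the same conditions, and its Hopf lift is associative. The null-torsion curves are by definition the duals of the horizontal ones.

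Duality is an involution depending smoothly on the 1-jet of the curve, so it is injective on first-order deformations. The frames in Section 5.3 show that it exchanges $p(A_2)$ and $p(A_3)$. We therefore obtain a 14-dimensional family through $A_3$ as well.

In both cases, these 14 directions are invariant under right multiplication by $e^{it}$. The normal fields induced by $xj$ and $xk$ are nonzero, and this circle rotates them with weight $2$. They supply two further independent directions, for a total of $16$. This proves Theorem \ref{deform}.\qed

\end{document}
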